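\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\wind}{wind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TP}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Critical torus knots and winding numbers]
{Critical torus knots for O'Hara's energies via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilsbach and von der Mosel showed that each non-trivial torus knot class
contains two smooth, non-congruent critical points of the scaled O'Hara energy
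$S_\alpha$, $\alpha\in(2,3)$. We give a short proof. We minimize among
rotationally symmetric knots with prescribed winding number about the axis.
This number tells the two minimizers apart, so no classification of symmetries
or periods of knots is needed. An appendix derives the smoothness of the
minimizers from the inverse function theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A trefoil can be drawn on a torus so that it runs around the axis twice, or so
that it runs around it three times. In L.~H.~Kauffman's computer experiments
\cite{kauffman} these two curves relax under self-repulsion to different shapes.
A rigorous counterpart of this observation is known for J.~O'Hara's energies
\cite{ohara92}
\begin{equation}\label{ohara}
E_\alpha(\g):=\int_{\R/\Z}\int_{-1/2}^{1/2}
\left(\frac1{|\g(u+w)-\g(u)|^\alpha}-\frac1{d_\g(u+w,u)^\alpha}\right)
|\g'(u+w)||\g'(u)|\,dw\,du
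\end{equation}
of closed curves $\g:\R/\Z\to\R^3$, where $d_\g$ is the length of the shorter
arc between two parameters. Throughout, $\alpha\in(2,3)$. Writing $\sL$ for
length, we put
\[
S_\alpha:=\sL^{\alpha-2}E_\alpha .
\]

\begin{rem}\label{rem:conventions}
1. Rescaling, reparametrizing, or applying an isometry of $\R^3$ does not change
$S_\alpha$.

2. By a \emph{knot} we mean an injective curve $\g\in C^1(\R/\Z,\R^3)$ with
$|\g'|>0$. It is \emph{normalized} if $|\g'|\equiv1$ and $\int_0^1\g=0$. On
normalized knots $S_\alpha=E_\alpha$.

3. A knot in the Sobolev--Slobodeckij space
$X:=W^{(\alpha+1)/2,2}(\R/\Z,\R^3)$ is \emph{$S_\alpha$-critical} if the
Fr\'echet differential of $S_\alpha$ with respect to $X$ exists and vanishes
there.
\end{rem}

Our aim is a simple proof of the following theorem of A.~Gilsbach and
H.~von der Mosel \cite[Theorem 1.2]{GvdM}.

\begin{thm}\label{thm:main}
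For $\alpha\in(2,3)$ and coprime $a,b\in\Z\setminus\{0,\pm1\}$, the torus knot
class $\TP(a,b)$ contains two $S_\alpha$-critical knots
$\Gamma_1,\Gamma_2\in C^\infty(\R/\Z,\R^3)$, both parametrized by arclength,
such that no isometry of $\R^3$ maps $\Gamma_1(\R/\Z)$ onto $\Gamma_2(\R/\Z)$.
\end{thm}

As in \cite{GvdM}, the two knots will be minimizers under a $|b|$-fold and an
$|a|$-fold rotational symmetry. To show that they differ, Gilsbach and von der
Mosel prove a structure theorem on the rotation axes of a knot. They combine it
with the chirality of torus knots and with the classification of their periods.
The treatment of the M\"obius energy in \cite{BGRvdM} refers back to this
argument. For ropelength, Cantarella, Ellis, Fu, and Mastin \cite{CEFM} had
found a shorter one: the symmetries of an oriented knot act on its arclength
parameter by shifts, so congruent minimizers would have period $|ab|$. To
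exclude this they too need the classification of periods.

We keep the observation about shifts, but we also prescribe the winding number
about the axis of symmetry. This is the linking number familiar from the theory
of periodic knots \cite{murasugi}. The constraint is both open and closed,
because a symmetric knot cannot touch its axis. Since shifts commute, an
isometry between the two minimizers would have to preserve the axis. It would
then preserve the winding number up to sign, which gives $|a|=|b|$. Thus the
only fact about torus knots that we use is $\TP(a,b)=\TP(b,a)$.

The existence proof also becomes short when one minimizes over $C^1$-knots. One
application of Parseval's identity gives compactness, and no uniform
bi-Lipschitz estimate is needed. We quote two general results, both of which
are quoted in \cite{GvdM} as well: the stability of knot type under
$C^1$-perturbations, and the differentiability and regularity theorem of Blatt
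and Reiter \cite{BR}. The second can be avoided, as we show in the appendix.

Section~\ref{sec:psc} contains the elementary case of Palais' principle that we
need, and Section~\ref{sec:energy} the compactness lemma.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:critical}. The appendix is
meant only for readers who prefer not to rely on \cite{BR}.

\section{Symmetric criticality}\label{sec:psc}

For a linear action of a finite group, Palais' principle \cite{palais} reduces
to a well-known averaging argument, which is used for knots in
\cite{CEFM,BGRvdM}.

\begin{lem}\label{lem:average}
Let $T$ be a bounded linear operator on a Banach space with $T^m=\Id$ for some
$m\ge1$, and let $Tx=x$. Suppose that the real function $J$ is differentiable at
$x$ and satisfies $J\circ T=J$ near $x$. If $dJ_x[h]=0$ whenever $Th=h$, then
$dJ_x=0$.
\end{lem}

\begin{proof}
The chain rule gives $dJ_x\circ T=dJ_x$. For any $h$ the average
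$\bar h:=\frac1m\sum_{j=1}^mT^jh$ is fixed by $T$, so $dJ_x[h]=dJ_x[\bar h]=0$.
\end{proof}

\section{Properties of the energies $E_\alpha$}\label{sec:energy}

Let $\hat f_n$ be the Fourier coefficients of $f:\R/\Z\to\R^3$, and let
$\Pi_Nf$ be its Fourier sum over $|n|\le N$. We equip the Hilbert space
$H:=W^{(\alpha-1)/2,2}(\R/\Z,\R^3)$ with the norm given by
\[
\|f\|^2:=|\hat f_0|^2+[f]^2,\qquad [f]^2:=\sum_{n\in\Z}|n|^{\alpha-1}|\hat f_n|^2 .
\]
The Cauchy--Schwarz inequality yields
\begin{equation}\label{tail}
\|f-\Pi_Nf\|_\infty\le\eps_N\|f\|,\qquad
\eps_N:=\Big(\sum_{|n|>N}|n|^{1-\alpha}\Big)^{1/2},
\end{equation}
and $\eps_N\to0$ because $\alpha>2$. Hence $H$ embeds compactly into $C^0$. The
space $X$ consists of the closed $C^1$-curves $\g$ with $\g'\in H$, normed by
$\|\g\|_{L^2}+\|\g'\|$.

Let $D:=\R/\Z\times[-\frac12,\frac12]$ carry the measure
$d\mu:=|w|^{-\alpha}\,du\,dw$. For continuous $f$ and $(u,w)\in D$ consider the
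variance of $f$ between $u$ and $u+w$,
\[
V(f)(u,w):=\int_0^1|f(u+xw)|^2\,dx-\Big|\int_0^1f(u+xw)\,dx\Big|^2\ \ge0 .
\]
If $\g$ is a knot with $|\g'|\equiv1$, then
$|\g(u+w)-\g(u)|^2=w^2\big(1-V(\g')(u,w)\big)$. Since $V(\g')$ is continuous and
vanishes for $w=0$, we obtain
\begin{equation}\label{tangent}
\max_DV(\g')<1,\qquad E_\alpha(\g)=\int_DF\big(V(\g')\big)\,d\mu,
\qquad\text{where } F(x):=(1-x)^{-\alpha/2}-1 .
\end{equation}
Note that $F(0)=0$, and that $F'\ge1$ and $F''>0$ on $[0,1)$.

The next estimate is the core of Blatt's description of finite-energy curves
\cite{blatt}. We prove it by expanding the mean squared chord length in a
Fourier series, as in \cite{ACFGH}.

\begin{lem}\label{lem:parseval}
There are constants $c,C>0$, depending only on $\alpha$, such that
$c[f]^2\le\int_DV(f)\,d\mu\le C[f]^2$ for all $f\in C^0(\R/\Z,\R^3)$.
\end{lem}

\begin{proof}
The $n$-th Fourier coefficient of $u\mapsto\int_0^1f(u+xw)\,dx$ is
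$e^{\pi inw}\frac{\sin\pi nw}{\pi nw}\hat f_n$. Parseval's identity in $u$ and
the substitution $y=|n|w$ give
\[
\int_DV(f)\,d\mu=\sum_{n\ne0}|n|^{\alpha-1}|\hat f_n|^2
\int_{-|n|/2}^{|n|/2}\Big(1-\frac{\sin^2\pi y}{(\pi y)^2}\Big)\frac{dy}{|y|^\alpha}.
\]
The last integral is at least the positive integral over $[-\frac12,\frac12]$.
It is at most the integral over $\R$, which is finite as $1<\alpha<3$.
\end{proof}

In particular, a smooth normalized knot has finite energy, because $F(x)/x$ is
bounded on $(0,\max_DV(\g')]$. The semicontinuity and self-avoidance arguments
in the next proof are standard, cf.\ \cite{FHW,ohara92}.

\begin{lem}\label{lem:compact}
Every sequence of normalized knots with bounded energy has a subsequence
$(\g_i)$ that converges in $C^1$ to a normalized knot $\Gamma\in X$ with
$E_\alpha(\Gamma)\le\liminf_iE_\alpha(\g_i)$.
\end{lem}

\begin{proof}
The tangents have mean zero. By \eqref{tangent}, the inequality $F(x)\ge x$, and
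Lemma~\ref{lem:parseval}, they are bounded in $H$. So a subsequence of them
converges weakly in $H$ and uniformly. As $\int_0^1\g_i=0$, the corresponding
curves converge in $C^1$ to some $\Gamma\in X$ with $|\Gamma'|\equiv1$ and
$\int_0^1\Gamma=0$.

For all these curves $d_\g(u+w,u)=|w|$. Hence the non-negative integrands in
\eqref{ohara} converge pointwise in $[0,\infty]$ for $w\ne0$, and Fatou's lemma
gives the energy inequality.

Suppose that $\Gamma(s)=\Gamma(t)$ with $s\ne t$ in $\R/\Z$. Then
$|\Gamma(s+x)-\Gamma(t+y)|^{-\alpha}\ge(|x|+|y|)^{-\alpha}$, which is not
integrable near $(x,y)=(0,0)$, while $d_\Gamma(s+x,t+y)^{-\alpha}$ is bounded
there. This contradicts $E_\alpha(\Gamma)<\infty$, so $\Gamma$ is a knot.
\end{proof}

These are the two quoted results.

\begin{thm}[{\cite[Lemma 3.2]{DEJ}, \cite[Proposition 3.1]{DS}}]\label{thm:stable}
All closed curves in a sufficiently small $C^1$-neighbourhood of a knot $\g$ are
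knots ambient isotopic to $\g$.
\end{thm}

\begin{thm}[{Blatt--Reiter \cite[Theorems 1.1 and 1.2]{BR}}]\label{thm:BR}
The energy $E_\alpha$ is of class $C^1$ on the open set of knots in $X$. If such
a knot is parametrized by arclength and is critical for $E_\alpha+\lambda\sL$
with some $\lambda>0$, then it is of class $C^\infty$.
\end{thm}

\section{Two critical torus knots}\label{sec:critical}

Identify $\R^3$ with $\mathbb{C}\times\R$, and let
$\Rot(\beta)(z,x):=(e^{i\beta}z,x)$ be the rotation about the axis $\R e_3$. If
a closed curve $\g$ misses this axis, $\wind(\g)$ denotes the winding number of
its $\mathbb{C}$-component about $0$.

Fix $a,b$ as in Theorem~\ref{thm:main}, and let $(p,q)$ be either $(a,b)$ or
$(b,a)$. Put
\[
R_{p,q}:=\Rot(2\pi p/q),\qquad (T\g)(t):=R_{p,q}^{-1}\,\g(t+1/q).
\]
Then $T^{|q|}=\Id$ and $S_\alpha\circ T=S_\alpha$. Since $q$ does not divide
$p$, the fixed point set of $R_{p,q}$ is exactly $\R e_3$. We call $\g$
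\emph{symmetric} if $T\g=\g$. A symmetric knot misses the axis, for
$\g(t)\in\R e_3$ would imply $\g(t+1/q)=\g(t)$ although $1/q\notin\Z$. So its
winding number is defined.

\begin{defin}
Let $\Sigma_{p,q}$ be the set of symmetric knots $\g$ of type $\TP(a,b)$ with
$\wind(\g)=p$.
\end{defin}

Because $\TP(a,b)=\TP(b,a)$ \cite[Theorem 3.29]{BZ}, this set contains the
standard torus knot
\begin{equation}\label{torus}
t\mapsto\big((2+\cos2\pi qt)\,e^{2\pi ipt},\ \sin2\pi qt\big).
\end{equation}

\begin{lem}\label{lem:sigma}
\begin{enumerate}
\item[\rm(i)] $\Sigma_{p,q}$ is open and closed in the set of symmetric knots
with the $C^1$-topology.
\item[\rm(ii)] Every $\g\in\Sigma_{p,q}$ can be turned into a normalized knot in
$\Sigma_{p,q}$ by scaling, reparametrization by arclength, and translation.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On symmetric knots the winding number is locally constant. So is the knot
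type, by Theorem~\ref{thm:stable}.

(ii) Scale $\g$ to length one. Since $|\g'|$ has period $1/|q|$, the arclength
$\sigma(t):=\int_0^t|\g'|$ satisfies $\sigma(t+1/q)=\sigma(t)+1/q$. Hence
$\g\circ\sigma^{-1}$ is symmetric. Its mean value is fixed by $R_{p,q}$ and thus
lies on the axis, so subtracting it preserves the symmetry. None of these steps
changes the knot type or the winding number.
\end{proof}

\begin{thm}\label{thm:exist}
The infimum of $S_\alpha$ over $\Sigma_{p,q}$ is attained at a normalized knot
$\Gamma_{p,q}\in\Sigma_{p,q}\cap X$.
\end{thm}

\begin{proof}
The smooth knot \eqref{torus} shows that the infimum is finite. By
Lemma~\ref{lem:sigma}(ii) there is a minimizing sequence of normalized knots. By
Lemma~\ref{lem:compact} a subsequence converges in $C^1$ to a normalized knot in
$X$ whose energy is at most the infimum. The limit is symmetric, so it lies in
$\Sigma_{p,q}$ by Lemma~\ref{lem:sigma}(i).
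\end{proof}

\begin{cor}\label{cor:critical}
The knot $\Gamma:=\Gamma_{p,q}$ is $S_\alpha$-critical and of class $C^\infty$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:BR}, $S_\alpha$ is differentiable at $\Gamma$. If $h\in X$
and $Th=h$, then $\Gamma+\eps h\in\Sigma_{p,q}$ for small $|\eps|$ by
Theorem~\ref{thm:stable} and Lemma~\ref{lem:sigma}(i). Hence
$d(S_\alpha)_\Gamma[h]=0$. Lemma~\ref{lem:average} and $\sL(\Gamma)=1$ now give
\[
0=d(S_\alpha)_\Gamma=d(E_\alpha)_\Gamma+\lambda\,d\sL_\Gamma,
\qquad\lambda:=(\alpha-2)E_\alpha(\Gamma)>0,
\]
and $\Gamma$ is smooth by Theorem~\ref{thm:BR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One of $a,b$ is odd, and after exchanging them if necessary we may assume that
$b$ is. Take $\Gamma_1:=\Gamma_{a,b}$ and $\Gamma_2:=\Gamma_{b,a}$. By
Corollary~\ref{cor:critical} it only remains to exclude an isometry $I$ that
maps the image of $\Gamma_1$ onto that of $\Gamma_2$.

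Given such an $I$, the knots $I\circ\Gamma_1$ and $\Gamma_2$ parametrize the
same embedded circle by arclength. Therefore
\begin{equation}\label{congruent}
\Gamma_2(t)=I\big(\Gamma_1(\kappa t+t_0)\big)
\qquad\text{for some }\kappa\in\{\pm1\},\ t_0\in\R .
\end{equation}
Taking mean values gives $I(0)=0$, so $I\in O(3)$. With the rotations
$P:=R_{b,a}$ and $Q:=IR_{a,b}^{\kappa}I^{-1}$, the symmetries of the two knots
read
\[
\Gamma_2(t+1/a)=P\,\Gamma_2(t),\qquad \Gamma_2(t+1/b)=Q\,\Gamma_2(t).
\]
Thus $PQ\,\Gamma_2(t)=\Gamma_2(t+1/a+1/b)=QP\,\Gamma_2(t)$ for all $t$. A knot
does not lie on a line, and an element of $SO(3)$ is determined by its values on
two independent vectors. Hence $PQ=QP$.

It follows that $P$ fixes the unit vector $Qe_3$, so $Qe_3=\pm e_3$. As
$Q^b=\Id$ and $b$ is odd, the sign is $+$. But the fixed point set of $Q$ is
$I(\R e_3)$, and so $Ie_3=\pm e_3$. Consequently $I$ acts on the factor
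$\mathbb{C}$ as a rotation or a reflection, and \eqref{congruent} yields
\[
|b|=|\wind(\Gamma_2)|=|\wind(\Gamma_1)|=|a| .
\]
This is impossible for coprime integers with $|a|,|b|\ge2$.
\end{proof}

\appendix
\section{Regularity via parameter shifts}\label{app}

Theorem~\ref{thm:BR} was used only in Corollary~\ref{cor:critical}. Here we
prove that corollary without it. Like Blatt, Reiter, and Schikorra \cite{BRS},
we view the energy as a function of the unit tangent. This function turns out to
be smooth and convex. It follows that nearby solutions of the Euler--Lagrange
equation depend smoothly on finitely many of their Fourier coefficients, and we
apply this to the shifts of a single solution. The argument combines the
parameter trick for parabolic equations \cite{angenent} with the idea of
determining modes \cite{HR}. For tangent-point energies, analyticity of the
functional and the Fredholm property of its Hessian appear in \cite{DF}, where
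they are used to study gradient flows.

Let $A$ be the scalar-valued version of $H$. The computation of
Lemma~\ref{lem:parseval} also shows that $[f]^2$ is comparable to
$\int_D|f(u+w)-f(u)|^2\,d\mu$. From this one reads off the standard estimates
\begin{equation}\label{standard}
\|fg\|\le C\big(\|f\|_\infty\|g\|+\|f\|\|g\|_\infty\big),\qquad
\|f\|\le C\|f\|_{C^1},\qquad \|f\circ\phi\|\le C\|f\|,
\end{equation}
the last one for $C^1$-diffeomorphisms $\phi$ of $\R/\Z$ with
$\frac12\le\phi'\le2$. In particular, $A$ is a Banach algebra. The binomial
series then shows that $\nu(f):=f/|f|=(1+(|f|^2-1))^{-1/2}f$ defines a smooth
map into $H$ near any $\tau\in H$ with $|\tau|\equiv1$, and that
$d\nu_\tau[g]=g-(g\cdot\tau)\tau$.

\begin{lem}\label{lem:convex}
The functional $\cE(f):=\int_DF(V(f))\,d\mu$ is smooth on the open set
$U:=\{f\in H:\max_DV(f)<1\}$, and $d^2\cE_f[h,h]\ge c[h]^2$ for all $f\in U$ and
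$h\in H$.
\end{lem}

\begin{proof}
By \eqref{tail} and Lemma~\ref{lem:parseval}, $V$ is a bounded quadratic map
from $H$ to the Banach space $Y:=C^0(D)\cap L^1(\mu)$, taken with the sum of the
two norms. Let $v\in Y$ and $0<r<1-\|v\|_\infty$. Since $F$ is holomorphic in
the unit disc and $F(0)=0$, we have $F(v)\in L^1(\mu)$ and, by Cauchy's
estimates, $\|F^{(j)}(v)\|_\infty\le Cj!\,r^{-j}$. For $\|y\|_Y<r$ we therefore
get
\[
\int_DF(v+y)\,d\mu=\sum_{j\ge0}\frac1{j!}\int_DF^{(j)}(v)\,y^j\,d\mu ,
\]
where for $j\ge1$ the $j$-th term comes from a $j$-linear form on $Y$ of norm at
most $Cr^{-j}$. Thus $\cE$ is locally the composition of $V$ with a convergent
power series, and so it is smooth. Finally,
\[
d^2\cE_f[h,h]=\int_D\Big(F''(V(f))\,(dV_f[h])^2+2F'(V(f))\,V(h)\Big)\,d\mu
\ge\int_DV(h)\,d\mu\ge c[h]^2 .\qedhere
\]
\end{proof}

\begin{proof}[Second proof of Corollary~\ref{cor:critical}]
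Let $\tau:=\Gamma'$, which lies in $U$ by \eqref{tangent}. Constants may depend
on $\tau$.

\smallskip
\emph{Step 1: the Euler--Lagrange equation.}
Put $H_T:=\{f\in H:Tf=f\}$ and $Z(f):=\int_0^1f\cdot e_3$. Let $f\in H_T$ be
close to $\tau$ with $Z(\nu(f))=0$. The mean value of $\nu(f)\in H_T$ lies on
the axis, so it vanishes. The primitive of $\nu(f)$ with mean zero is then a
closed symmetric curve of unit speed. It is $C^1$-close to $\Gamma$ and hence
lies in $\Sigma_{p,q}$. By \eqref{tangent}, $\tau$ is therefore a local
minimizer of $\cE\circ\nu$ in $H_T$ under the constraint $Z\circ\nu=0$.

This constraint is non-degenerate, since the constant $e_3$ belongs to $H_T$ and
\[
d(Z\circ\nu)_\tau[e_3]=\int_0^1\big(1-(\tau\cdot e_3)^2\big)>0 .
\]
So there is a Lagrange multiplier $\ell\in\R$ such that, with
$\Phi:=\cE+\ell Z$, the differential $d(\Phi\circ\nu)_\tau$ vanishes on $H_T$.
As $\Phi\circ\nu$ is $T$-invariant, Lemma~\ref{lem:average} gives
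\begin{equation}\label{EL}
d\Phi_\tau[g-(g\cdot\tau)\tau]=0\qquad\text{for all }g\in H .
\end{equation}

\smallskip
\emph{Step 2: smoothness.}
Define the smooth map $G:U\to H^*$ by $G(f)[g]:=d\Phi_f[g-(g\cdot f)f]$. Since
$\Phi$ is invariant under parameter shifts, \eqref{EL} shows that
$G(\tau_\theta)=0$ for every shift $\tau_\theta:=\tau(\cdot+\theta)$.
Differentiate $G$ at $\tau$ in direction $h$ and test with $g=h$. Using
\eqref{standard}, we find
\begin{align*}
d^2\cE_\tau[h,h]
&=(dG_\tau[h])[h]+d^2\cE_\tau[h,(h\cdot\tau)\tau]
+d\Phi_\tau\big[|h|^2\tau+(h\cdot\tau)h\big]\\
&\le C\|h\|\big(\|dG_\tau[h]\|_{H^*}+\|h\cdot\tau\|+\|h\|_\infty\big).
\end{align*}
Lemma~\ref{lem:convex} and $|\hat h_0|^2\le\|h\|\|h\|_\infty$ turn this into
\[
\|h\|\le C\big(\|dG_\tau[h]\|_{H^*}+\|h\cdot\tau\|+\|h\|_\infty\big).
\]
By \eqref{tail} we have $\|h\|_\infty\le C\|\Pi_Nh\|+\eps_N\|h\|$, and for a
fixed large $N$ the last term can be absorbed on the left. Thus the smooth map
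\[
\Psi:U\to H^*\times A\times H,\qquad\Psi(f):=\big(G(f),\,|f|^2,\,\Pi_Nf\big),
\]
satisfies $\|h\|\le C\|d\Psi_\tau[h]\|$ for all $h\in H$. Its target is a
Hilbert space, so $d\Psi_\tau$ has a bounded linear left inverse $B$. By the
inverse function theorem, $B\circ\Psi$ maps a neighbourhood of $\tau$
diffeomorphically onto an open subset of $H$. Since $\tau_\theta\to\tau$ in $H$
as $\theta\to0$, we conclude that
\[
\tau_\theta=(B\circ\Psi)^{-1}\big(B(0,1,\Pi_N\tau_\theta)\big)
\qquad\text{for small }|\theta| .
\]
Now $\Pi_N\tau_\theta$ is a trigonometric polynomial in $\theta$. Hence
$\theta\mapsto\tau_\theta\in H$ is smooth near $0$. Evaluating at any $t$ shows
that $\theta\mapsto\tau(t+\theta)$ is smooth near $0$, so $\Gamma\in C^\infty$.

\smallskip
\emph{Step 3: criticality.}
Let $h\in X$ have small norm $\delta$, and put $\g:=\Gamma+h$. Let $\phi$ be the
inverse of $t\mapsto\sL(\g)^{-1}\int_0^t|\g'|$, so that
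$\|\phi-\Id\|_{C^1}=O(\delta)$. The knot $\sL(\g)^{-1}\g\circ\phi$ has unit speed
and tangent $\nu(\tau+h')\circ\phi=\tau+g$, where
\[
g=\big(\nu(\tau+h')-\tau\big)\circ\phi+(\tau\circ\phi-\tau).
\]
The first summand is $O(\delta)$ in $H$ by \eqref{standard}. The second is
$O(\delta)$ even in $C^1$, because $\tau$ is smooth. So $\|g\|=O(\delta)$.
Moreover $Z(g)=0$, and $|\tau+g|\equiv1$ gives $g\cdot\tau=-\frac12|g|^2$. Now
\eqref{tangent}, Taylor's formula, \eqref{EL}, and \eqref{standard} yield
\begin{align*}
S_\alpha(\Gamma+h)-S_\alpha(\Gamma)=\Phi(\tau+g)-\Phi(\tau)
&=d\Phi_\tau[g]+O(\delta^2)\\
&=-\tfrac12\,d\Phi_\tau\big[|g|^2\tau\big]+O(\delta^2)=O(\delta^2).
\end{align*}
Thus $S_\alpha$ is Fr\'echet differentiable at $\Gamma$ with differential zero.
\end{proof}

\end{document}
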